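# Frequency and Core of Spike Spiral Waves in the Gray-Scott Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study steadily rotating spike spiral waves in the excitable Gray-Scott model when the parameter $F=\alpha^{1/2}A$ is small. We prove that the large-core solution of Muratov and Osipov, with frequency $1.76F$, cannot exist, because a spike front cannot end at a tip. For $A\gg1$ we prove that a spiral consisting of one locally plane front must have $\omega/F\to2\pi\sqrt{2/21}=1.939$. We construct this spiral by formal matched asymptotics. Its arm is a slow spike that reaches the center, and its speed and step obey new scaling laws, selected at a singular point of the kinematic equation.

---

Rotating spiral waves organize the activity of many excitable media, from the Belousov-Zhabotinsky reaction to cardiac tissue [1–3]. The central question about them is how the medium selects their frequency.

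For activator-inhibitor systems with an N-shaped activator nullcline, such as the FitzHugh-Nagumo model, this question has been answered asymptotically. There the wave is a broad pulse whose front and back meet at a tip [4,5]. Existence proofs have mostly concerned oscillatory media and geometric models of the front (see [6,7] and references therein).

Systems with a $\Lambda$-shaped nullcline support narrow spikes instead [8]. The standard example is the Gray-Scott model with a nondiffusing inhibitor,

$$\theta_t=\Delta\theta+A\theta^2\eta-\theta,\qquad \alpha^{-1}\eta_t=1-\eta-\theta^2\eta, \tag{1}$$

where $\alpha\ll1$ is the ratio of time scales and $A$ is the control parameter. Muratov and Osipov [9] proposed a theory of its spirals for $\alpha^{1/2}\ll A\ll\alpha^{-1/2}$. In their solution a fast spike ends at a tip, which sits at the propagation threshold and runs along a circle of radius $1.5/\omega$. With $F=\alpha^{1/2}A$, the frequency, far-field speed and step are

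$$\omega=1.76F,\qquad c_\infty=1.5,\qquad h=5.4F^{-1}. \tag{2}$$

In this Letter we show that such a tip is impossible, and that for $1\ll A\ll\alpha^{-1/2}$ Eq. (2) must be replaced by

$$\omega=2\pi\sqrt{\tfrac{2}{21}}\,F\left[1-0.55F^{1/2}+O(F^{3/4})\right],\qquad c_\infty\simeq3.25F^{1/4},\qquad h\simeq10.5F^{-3/4}. \tag{3}$$

Statements I–VI below are proved. They include the leading term of $\omega$, for any spiral with a single front. The other terms in Eq. (3) come from a formal matched expansion, which uses one assumption about the core. We do not prove that an exact solution accompanies this expansion.

Let us put $u=\alpha^{1/2}\theta$ and $v=A\alpha^{-1/2}\eta$, so that

$$u_t=\Delta u+u^2v-u,\qquad v_t=F-\alpha v-u^2v. \tag{4}$$

We consider bounded classical solutions in the whole plane with $u>0$ and period $T$. For these $0<\eta<1$. A bar denotes the average over a period. For a wave rotating with $\omega=2\pi/T$, this is also the average over a circle. The letter $C$ denotes various positive constants.

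Three exact relations will be used. First, averaging Eq. (4) gives

$$\overline{u^2v}=F(1-\bar\eta),\qquad \bar u=F\,N*(1-\bar\eta)\le F, \tag{5}$$

where $N=K_0(|x|)/2\pi$ is the kernel of $(1-\Delta)^{-1}$.

Second, multiplying the equation for $u$ by $u_t$ and integrating over a period gives a flux law,

$$\nabla\cdot\mathbf J=\Pi-D,\qquad \mathbf J=-\int_0^T u_t\nabla u\,dt,\qquad D=\int_0^Tu_t^2\,dt, \tag{6}$$

$$\Pi=-\frac13\int_0^Tu^3v_t\,dt=\frac13\int_0^Tu^3\left[u^2v-F(1-\eta)\right]dt. \tag{7}$$

A similar balance underlies Hagan's theory of spirals in oscillatory media [10].

Third, let $I=\int_0^Tu^2dt=\alpha T\,\overline{\theta^2}$. Integrating the equation for $\eta$ over a period gives $\eta\le\eta e^{-\alpha T-I}+\alpha T$. Since $(1-e^{-y})^{-1}\le1+y^{-1}$,

$$\eta\le\alpha T+\frac{\alpha T}{\alpha T+I}. \tag{8}$$

These relations already limit the frequency. Unlike bounds based on a Lipschitz constant [11], the limit does not depend on the amplitude of the wave.

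**I.** *For all $\alpha$ and $A$, every nonstationary solution has $T\ge\sqrt2/F$.*

*Proof.* Let $u_\pm$ be the extreme values of $u$ at a given point. Then $v$ lies between $F/(\alpha+u_\pm^2)$, so $v_t\le F(1-u^2/u_+^2)$. Hence

$$\Pi=\frac13\int_0^T(u_+^3-u^3)v_t\,dt\le\frac{FT}{3}(u_+^3-u_-^3)\Big(1-\frac{u_-^2}{u_+^2}\Big)\le\frac{8FT}{9}\big(u_+^{3/2}-u_-^{3/2}\big)^2 .$$

As in Sz.-Nagy's inequality [12],

$$u_+^{3/2}-u_-^{3/2}\le\frac34\int_0^T u^{1/2}|u_t|\,dt\le\frac34(T\bar uD)^{1/2}.$$

With Eq. (5) this gives $\Pi\le\frac12F^2T^2D$.

Now take the weight $\zeta=\exp(-\varepsilon\sqrt{1+|x|^2})$. The oscillations of $u$, $v$ and $u^2v$ in time are at most $CD^{1/2}$. Testing the equation for $u-\bar u$ with $\zeta(u-\bar u)$ therefore gives $\iint\zeta|\nabla(u-\bar u)|^2\le C\int\zeta D$, with $C$ independent of $\varepsilon\le1$. In $\mathbf J$ we may replace $u$ by $u-\bar u$, so Eq. (6) yields

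$$\left(1-\tfrac12F^2T^2\right)\int\zeta D\le\int\nabla\zeta\cdot\mathbf J\le C\varepsilon\int\zeta D .$$

If $F^2T^2<2$, taking $\varepsilon$ small gives $D\equiv0$. ∎

Let us turn to the tip. The front of Ref. [9] has height $u\sim1$ and width of order 1, with $FT=3.57$ and $\alpha T\to0$. The following statement therefore applies to it.

**II.** *Let $F\to0$, $\alpha T\to0$ and $FT=O(1)$. Suppose that at some instant $u\ge m$ on a unit disc, with $m>0$ fixed. Then, uniformly on every concentric disc of fixed radius, $v=O(1)$ and*

$$\int_0^Tu\,dt=FT[1+o(1)],\qquad \int_{\{u>F^{1/2}\}}u^2v\,dt=FT[1+o(1)]. \tag{9}$$

*Proof.* We have $u_t\ge\Delta u-u$, and $T\ge1$ by I. Comparison with the heat kernel bounds $I$ from below by a positive constant on each fixed disc. By Eq. (8), $\eta=O(\alpha T)$ there, that is, $v=O(FT)$. The radius is arbitrary, so Eq. (5) gives $\bar u/F\to1$ and $\overline{u^2v}/F\to1$. The times at which $u\le F^{1/2}$ contribute at most $F^{1/2}T\bar u\max v=o(FT)$ to $\int u^2v\,dt$. ∎

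If the front ended at a tip, the medium well inside the circle would stay near a uniform state, in which $u\le F$. The step in $v$ made by the passing tip would then fade with depth. By II, this step keeps its full height $FT$ at every fixed depth. Thus the solution behind Eq. (2) does not exist in any part of the range $\alpha^{1/2}\ll A\ll\alpha^{-1/2}$. The reason is that the inhibitor accumulates wherever the front fails to pass, which lifts the medium next to the tip above threshold.

For large $A$ there can be no resting core of any size.

**III.** *There is an absolute constant $A_0$ with the following property. If $A\ge A_0$, $\alpha T\le\frac14$, and $\bar\theta\ge1$ on some unit disc, then $\eta\le\alpha T+16A^{-2}$ everywhere.*

*Proof.* By Eq. (8), $\eta\le\frac34$ wherever $\bar\theta\ge1$. By Eq. (5), $\bar\theta\ge\pi N(3)A/4\ge1$ on the concentric disc of radius 2, if $A_0$ is large. Repeating this step gives $\bar\theta\ge1$ everywhere. Then $\bar\theta\ge A/4$ by Eq. (5), and Eq. (8) gives the claim. ∎

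So the arm has to continue toward the center, where its speed $c\le\omega r$ is small. We therefore need slow spikes, which were not used in Ref. [9]. Inside a plane spike the supply of the inhibitor can be neglected, and

$$u_t=c^{-2}u_{tt}+u^2v-u,\qquad v_t=-u^2v .$$

The step in $v$ equals $S=\int u\,dt$. Define $\xi\in(-1,1)$ by $\int_{-\infty}^tu\,dt=S(1-\xi)/2$, and put $u=cSf(\xi)/4$ and $v=6g(\xi)/(cS)$. Then

$$(f^2)''+4cf'+12fg=8,\qquad g'=\tfrac18S^2cfg,\qquad f(\pm1)=0. \tag{10}$$

Multiplying the first equation by $ff'$ and integrating, we obtain

$$S^2=8\int_{-1}^1ff'^2\,d\xi\Big/\int_{-1}^1f^4g\,d\xi . \tag{11}$$

Equation (10) is invariant under $(\xi,c)\to(-\xi,-c)$, so the expansion of $S$ is even in $c$. We write $f=f_0+cf_1+c^2f_2+\dots$, and likewise for $g$. At each order one has to invert $f\mapsto2[(1-\xi^2)f]''+12f$, which preserves polynomials. The first terms, which can be checked by substitution, are

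$$f_0=1-\xi^2,\qquad g_0=1,\qquad f_1=\tfrac1{96}\xi(1-\xi^2)(55-7\xi^2),\qquad g_1=\tfrac7{16}(3\xi-\xi^3),$$

$$f_2=\frac{(1-\xi^2)(-32329+218747\xi^2-78043\xi^4+6825\xi^6)}{921600},$$

$$g_2=-\tfrac{72139}{230400}+\tfrac7{3072}(543\xi^2-345\xi^4+49\xi^6).$$

To this order the integrals in Eq. (11) are $\frac{16}{15}(1+0.24146c^2)$ and $\frac{256}{315}(1+0.13677c^2)$. Hence

$$S(c)^2=\tfrac{21}{2}\left[1+\beta c^2+O(c^4)\right],\qquad\beta=0.1047. \tag{12}$$

Even at $c=1.5$ these two terms give $S=3.60$, within 1% of the value $0.95\times3.76=3.57$ that follows from the numerical data of Ref. [9].

As $c\to0$ the spike becomes $u=bW(z)$, $v=1/b$. Here $z=c(t-t_0)$, $b=cS/6$ and $W=\frac32\,\mathrm{sech}^2(z/2)$. We will use

$$\int W=\int W^2=6,\qquad\int W'^2=\tfrac65,\qquad\int W^5=\tfrac{432}{35}.$$

Let such a front cross the circle of radius $r$ at an angle $\phi$ to the radius vector, with $\phi>0$ when it moves outward. Put $p=r\cos\phi$ and $q=r\sin\phi$. Then $c=\omega p$ and $u_r=-bW'\sin\phi$. For $\eta\ll1$, Eq. (5) requires $\int u\,dt=FT$, and we find

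$$b=\frac{\pi Fp}{3},\qquad D=\frac65b^2c,\qquad J_r=\frac65b^2\sin\phi,\qquad\frac{\Pi}{D}=\frac2{21}(FT)^2 . \tag{13}$$

The flux law becomes

$$\frac{d}{dr}(p^2q)=\omega rp^3\left(\frac\Pi D-1\right). \tag{14}$$

The flux vanishes at the center, and $p^2q$ can never exceed $r^3$. This leaves only one possible frequency.

To state this precisely, we say that a sequence of rotating waves has a *single locally plane front* if the following holds. Take any sequence of radii with $r\to\infty$ and $r=O(F^{-1/2})$. Along a subsequence there are $b>0$, $t_0$, an angle $\phi$ with $p=r\cos\phi\to\infty$, and a fixed nonzero profile $U\in L^1\cap H^2$, such that

$$\frac ub-U\to0\ \text{ in }L^1\cap H^1,\qquad \frac{u_r}b+U'\sin\phi\to0\ \text{ and }\ \frac{\Delta u}b-U''\to0\ \text{ in }L^2 . \tag{15}$$

The functions are taken on the circle of radius $r$, in the variable $z=\omega p(t-t_0)$ with $|z|<\pi p$. This is the usual premise of a kinematic theory. It says nothing about the core or the far field.

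**IV.** *Let $F\to0$, $A\to\infty$ and $F^2T\to0$. Suppose that the waves have a single locally plane front, and that $\bar\theta\ge1$ on some unit disc. Then $\omega/F\to2\pi\sqrt{2/21}$.*

*Proof.* Since $\alpha T=F^2T/A^2\to0$, III gives $\eta\to0$ uniformly. So $\int u\,dt$ and $\int u^2v\,dt$ both equal $FT[1+o(1)]$.

Suppose the claim fails, and put $\mu=\omega[\frac2{21}(FT)^2-1]$. By I, along a subsequence $\mu$ has one sign and $|\mu|$ is comparable to $F^2T$. In particular, $F\le C|\mu|\to0$.

Consider radii $r\to\infty$ with $r=O(|\mu|^{-1/2})$. There $c\to0$, $b$ is comparable to $Fp$, and $I=O(F^2Tp)\to0$. Because $(\ln v)_t\ge-\alpha-u^2$, the function $v$ is constant on the circle up to a factor $1+o(1)$. Hence $bv\to V=\int U/\int U^2$, and Eq. (4) gives $U''-U+VU^2=0$. After redefining $b$ and $t_0$ we have $U=W$.

Equation (13) now holds asymptotically. The normalized flux $Z=rJ_r/[\frac65(\pi F/3)^2]$ therefore satisfies

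$$Z=p^2[q+o(r)],\qquad Z'=\mu rp^3[1+o(1)]. \tag{16}$$

Here $p$ may be replaced by the continuous function $2\max_tu/(\pi F)$. The sequence of radii was arbitrary. So for any $L$ there is an $r_0$ such that, eventually, $p\ge1$ and the errors in Eq. (16) are small for $r_0\le r\le L|\mu|^{-1/2}$.

Next we show that $Z(r_0)\to0$. The source $u^2v$ has mean at most $F$ on every circle, so the heat kernel representation gives

$$u\le2\pi F\int_0^\infty N(|r-r'|)\,r'dr'\le CF(1+r). \tag{17}$$

The local energy estimate then gives $\int_{r<r_0}|\nabla u|^2=O(F^2)$, so $\int_{r<r_0}D=O(\omega F^2)$. Also $|\Pi|\le FT\max_t u^3$. By Eq. (6), $Z(r_0)=O(\omega+F^2T)\to0$. In particular, $p>r/2$ at $r_0$.

Let $r_1=\varepsilon|\mu|^{-1/2}$, with $\varepsilon$ small and fixed. On $[r_0,r_1]$, Eq. (16) gives $|Z|\le o(1)+C\varepsilon^2r^3$. The value $p=r/2$ would require $|Z|\ge r^3/8$, so $p>r/2$ on this whole interval. Consequently $Y=Z\,\mathrm{sgn}\,\mu$ satisfies $Y(r_1)\ge|\mu|^{-3/2}/C$.

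Beyond $r_1$ we use $Y\le2rp^2$ in the equation for $Z'$, and obtain

$$(Y^{-1/2})'\le-|\mu|r^{-1/2}/C .$$

Thus $Y$ becomes infinite before $r=C|\mu|^{-1/2}$, with $C$ independent of $L$. For large $L$ this is a contradiction. ∎

Let us now construct the arm, which requires the next order of the expansion. We anticipate $\Pi/D-1\sim c^2$. Balancing Eq. (14) with $c\sim\omega r$ gives $r\sim F^{-3/4}$ and $c\sim F^{1/4}$.

On this scale the cross-section differs from a plane spike only by terms of relative order $c^3$. The curvature and the radial gradient of $\ln v$ are $O(1/r)=O(c^3)$. The ratio of supply to consumption in the spike is $O(F/b)=O(c^3)$, and $\eta$ is smaller still. The mismatch $FT-S(c)=O(c^2)$ enters Eq. (10) multiplied by $c$.

The front is thus the plane spike of speed $c$, with $u$ multiplied and $v$ divided by $FT/S(c)$. The plane spike has $\Pi=D$, and $\Pi/D$ scales as the square of this factor. Defining $c_\infty$ by $S(c_\infty)=FT$, we get

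$$\frac\Pi D=\frac{(FT)^2}{S(c)^2}+O(c^3)=1+\beta(c_\infty^2-c^2)+O(c^3).$$

In terms of the curvature $K=q'/r$, Eq. (14) becomes the kinematic relation

$$K+2\sin\phi\,\frac{d\ln c}{dr}=\beta c\,(c_\infty^2-c^2). \tag{18}$$

The second term has no counterpart in Ref. [9]. It describes the drift of the spike up the gradient of the inhibitor, whose level $v\propto1/c$ varies along the arm.

Measuring $r$, $p$ and $q$ in units of $(\beta\omega^3)^{-1/4}$, we are left with one parameter:

$$(p^2q)'=rp^3(\lambda-p^2),\qquad\phi(0)=0,\qquad\lambda=c_\infty^2(\beta/\omega)^{1/2}. \tag{19}$$

This equation is singular at $\tan^2\phi=\frac12$, where $p^2q$ is maximal at fixed $r$. An Archimedean spiral has $\phi\to\pi/2$, so it must cross this line. It does so through a folded saddle, in the terminology of canard theory [13].

**V.** *There is exactly one $\lambda=\lambda_*$ for which Eq. (19) has a smooth solution on $r>0$ with $0<\phi<\pi/2$ and bounded $p$. It satisfies $2.4<\lambda_*<2.5$, and $p^2\to\lambda_*$ as $r\to\infty$.*

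*Proof.* Put $X=p^2$, $\tau=\tan\phi$ and $G=X(\lambda-X)$. The solutions are orbits of

$$\dot X=2X(1-\tau G),\qquad\dot\tau=(1+\tau^2)G-3\tau, \tag{20}$$

along which $\dot r=r(1-2\tau^2)/(1+\tau^2)$. The condition $\phi(0)=0$ selects the unstable orbit of the origin, on which $\tau\simeq\lambda X/5$.

On the singular line $\tau=2^{-1/2}$ we have $\dot\tau=\frac32(G-\sqrt2)$. A smooth $\phi(r)$ can reach this line only at an equilibrium, that is, at

$$X_\pm=\tfrac12\Big(\lambda\pm\sqrt{\lambda^2-4\sqrt2}\Big).$$

The linearization there has trace $-1-k$ and determinant $4k$, where $k=2-\sqrt2X_\pm^2$. For $\lambda\ge2.4$ the point $X_+$ is a saddle. The point $X_-$ is a focus, since $0.47<k<2$ there.

Let $2.4\le\lambda\le2.5$, and let $r_+=(3X_+/2)^{1/2}$ be the radius at the saddle. For $r\le r_+$ we have $X<\lambda$, so $\tau$ stays positive. Below the singular line $r$ increases, and the focus cannot be approached without crossing the line. The orbit therefore does exactly one of three things:

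(a) it crosses the line transversally at some $r<r_+$;

(b) it reaches $r=r_+$ below the line;

(c) it tends to the saddle from below.

Cases (a) and (b) are open in $\lambda$. To see that both occur, note that on a ray $\tau=\kappa X$

$$\dot\tau-\kappa\dot X=X\left[(\lambda-X)(1+3\kappa^2X^2)-5\kappa\right].$$

For $\lambda=2.4$ and $\kappa=0.5$, the product in the bracket never exceeds $2.498$. The orbit stays below the ray, which meets the singular line at $X=\sqrt2>X_+$. This is case (b).

For $\lambda=2.5$ and $\kappa=0.45$, the product exceeds $2.30$ until the ray meets the singular line, at $X=1.571<X_+$. The orbit stays above the ray, which is case (a). Hence (c) occurs at some $\lambda_*\in(2.4,2.5)$.

The stable manifold of the saddle has positive slope in the $(X,\tau)$ plane, so it continues $\phi(r)$ analytically through $r_+$. Its other branch enters the region $X_+<X<\lambda$, $\tau>2^{-1/2}$. Under the reversed flow this region is invariant and $r$ increases in it. It contains no equilibria, so $r\to\infty$ and $\phi\to\pi/2$. The equation

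$$(X\sin\phi)'=X^{3/2}(\lambda-X)-\frac{X\sin\phi}{r}$$

then gives $X\to\lambda$.

It remains to prove uniqueness. Below the singular line, $r$ and $p^2q$ determine $p$, and the right-hand side of Eq. (19) increases with $\lambda$. So $\phi(r)$ increases with $\lambda$. For $\lambda>\lambda_*$ the orbit reaches the line before its own saddle, and $\phi'$ becomes infinite. For $\lambda<\lambda_*$ it stays below the line up to $r_+(\lambda_*)$. Beyond that radius $G<\sqrt2$ on the line, so the orbit never reaches it and $p$ cannot stay bounded. ∎

Let $\Omega_0=2\pi\sqrt{2/21}$. Substituting $\lambda_*$ into $FT=S(c_\infty)$, we obtain

$$\omega=\Omega_0F\Big[1-\frac{\lambda_*}2(\beta\Omega_0F)^{1/2}+O(F^{3/4})\Big],\qquad c_\infty\simeq\lambda_*^{1/2}\Big(\frac{\Omega_0F}{\beta}\Big)^{1/4},\qquad h=c_\infty T .$$

This is Eq. (3). The bounds on $\lambda_*$ place its three numerical coefficients in the intervals $(0.54,0.57)$, $(3.21,3.29)$ and $(10.4,10.7)$.

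Finally, let us return to the original unit of length and consider the core, $r=O(1)$. There $u=Fw$, the rotation is negligible, and the inhibitor has no time to change during a period. Equation (5) gives $v=1/(F\overline{w^2})$, so

$$\Delta w-w+w^2/\overline{w^2}=0,\qquad\bar w=1. \tag{21}$$

This problem has no parameters, and it has a one-armed solution.

**VI.** *Equation (21) has a positive nonradial solution in the plane with $w\le C(1+r)$. It is even in the polar angle $\chi$ and nonincreasing for $0\le\chi\le\pi$.*

*Proof.* Consider the convex set of continuous $w\ge0$ with these symmetry, monotonicity and growth properties and with $\bar w=1$. For $0<\varepsilon<1$ apply the map

$$w\mapsto N*\left[(1-\varepsilon)\,w^2/\overline{w^2}+\varepsilon(1+\cos\chi)\right].$$

The bracket has unit mean on every circle. The image therefore has unit mean and obeys the growth bound, as in Eq. (17). Convolution on a circle preserves even functions that are nonincreasing on $[0,\pi]$, so the set is mapped into itself.

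The bracket is at most $C(1+r)^2$. Hence the map is continuous and has precompact image in the topology of locally uniform convergence. The Schauder-Tychonoff theorem gives a fixed point $w_\varepsilon$. As $\varepsilon\to0$, a subsequence converges to a solution $w$ of Eq. (21).

In the upper half-plane, $\psi=-\partial_\chi w_\varepsilon\ge0$ satisfies

$$(1-\Delta)\psi=2(1-\varepsilon)\,w_\varepsilon\psi/\overline{w_\varepsilon^2}+\varepsilon\sin\chi,$$

so $\psi>0$ there. If $w$ were radial, it would equal 1. For small $\varepsilon$ we would then have $-\Delta\psi\ge\psi/2$ on a disc of radius 4 in the upper half-plane. This is impossible, because the first Dirichlet eigenvalue of that disc is less than $\frac12$. ∎

The solution in VI is a ridge along the ray $\chi=0$. We assume that far along this ray it approaches the straight spike $w\simeq(\pi r/3)W(r\chi)$, which solves Eq. (21) to leading order at large $r$. This is the assumption mentioned after Eq. (3). The straight spike is exactly the limit of the arm as $\phi\to0$ and $p\to r$, so the two regions match. The core has a size of order 1, and at its center $\theta\simeq A$ and $\eta\simeq A^{-2}$. The front slows to rest there and has no tip, as in the spirals found by Hagberg and Meron near a front bifurcation in bistable media [14].

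These results do not conflict with the simulation reported in Ref. [9]. It was done at $\alpha=0.1$ and $A=1.5$, where $\alpha T\approx2$ is not small. The corrections in Eq. (3) also decay slowly, and the formula for $\omega$ passes through $1.76F$ near $F=0.03$.

We have not studied stability or exponentially small terms. The steady spiral may well be unstable, since meandering was already seen in Ref. [9]. For $\alpha^{1/2}\ll A\lesssim1$, statement II still excludes the earlier solution, but we have not constructed its replacement.

In conclusion, we showed that a spike spiral in the Gray-Scott model at small $\alpha^{1/2}A$ is not selected by a tip at the propagation threshold. For $A\gg1$, a single front has to reach the center as a slow spike, and the flux balance then forces $\omega\simeq2\pi\sqrt{2/21}\,\alpha^{1/2}A$. In the matched expansion, smooth passage through the singular point of the kinematic equation fixes the first correction to this frequency, together with the speed and the step.

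---

[1] A. T. Winfree, *When Time Breaks Down* (Princeton University Press, Princeton, 1987).

[2] J. J. Tyson and J. P. Keener, Physica D **32**, 327 (1988).

[3] M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. **65**, 851 (1993).

[4] A. Karma, Phys. Rev. Lett. **68**, 397 (1992).

[5] V. Hakim and A. Karma, Phys. Rev. E **60**, 5073 (1999).

[6] B. Sandstede and A. Scheel, *Spiral waves: linear and nonlinear theory*, arXiv:2002.10352.

[7] N. Li and A. Scheel, *Anchored spirals in the driven curvature flow approximation*, arXiv:2312.07809.

[8] C. B. Muratov and V. V. Osipov, *Spike autosolitons in the Gray-Scott model*, arXiv:patt-sol/9804001.

[9] C. B. Muratov and V. V. Osipov, *Theory of spike spiral waves in a reaction-diffusion system*, arXiv:patt-sol/9808004.

[10] P. S. Hagan, SIAM J. Appl. Math. **42**, 762 (1982).

[11] J. C. Robinson and A. Vidal-López, *Minimal periods of semilinear evolution equations with Lipschitz nonlinearity revisited*, arXiv:1212.5145.

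[12] B. Sz.-Nagy, Acta Sci. Math. (Szeged) **10**, 64 (1941).

[13] P. Szmolyan and M. Wechselberger, J. Differential Equations **177**, 419 (2001).

[14] A. Hagberg and E. Meron, *Kinematic equations for front motion and spiral-wave nucleation*, arXiv:patt-sol/9709004.
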